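\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ri}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Absolute Continuity of the Spectrum of the Maxwell Equations for Periodic Arrays of Dielectric Spheres of Arbitrary Contrast}
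\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper proves that a non-magnetic three-dimensional photonic crystal has purely absolutely continuous spectrum when its permittivity jumps across a periodic family of disjoint spheres. The lattice, the centres, the radii and the positive permittivities of the materials are arbitrary, and no symmetry is assumed. In particular, such a crystal has no flat bands. Earlier proofs for the Maxwell operator require differentiable coefficients. We obtain the same result for scalar operators in divergence form. The main tool is a resolvent estimate at large complex quasi-momentum. Inversion in each sphere, combined with reflection in its equatorial plane, controls the field at the circles where the complex direction is tangent to the interface.
\end{abstract}

\section{Introduction to the problem}

This work is concerned with the question whether a perfectly periodic dielectric can trap light. A trapped state is a square integrable time-harmonic field. It exists precisely if one of the Bloch bands is flat, and flat bands are the only possible obstruction to absolute continuity of the spectrum. For isotropic photonic crystals they are expected not to occur, see \cite{K01,K16,DL}.

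The standard method for excluding flat bands goes back to Thomas \cite{Thomas}, who inverted the periodic Schr\"odinger operator at a quasi-momentum with large imaginary part. Sobolev \cite{Sobolev} extended it to magnetic potentials. The isotropic Maxwell operator was treated by Morame \cite{Morame}, see also Kuchment and Levendorski\u{\i} \cite{KL}. These proofs reduce the Maxwell system to one of Schr\"odinger type, and the reduction differentiates the permittivity, as is pointed out in \cite{DL}. They therefore do not apply to a crystal made of two different materials. This leaves open even the classical model of a lattice of dielectric spheres in a homogeneous host, whose bands have been studied since \cite{Ohtaka}, see e.g.\ \cite{MS}.

A different approach is due to Friedlander \cite{Friedlander}, with an extension to less regular coefficients in \cite{TF}. It covers scalar operators with variable principal part, provided that the whole medium has a mirror symmetry. Regularity assumptions cannot simply be dropped in this subject. For anisotropic H\"older continuous coefficients there are compactly supported eigenfunctions, both in the scalar case \cite{Filonov} and for Maxwell's equations \cite{Demchenko}.

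Our aim is to settle the problem for arrays of disjoint spheres at every contrast. There are two difficulties. First, a jump in the principal part does not become a small perturbation when the quasi-momentum grows. Second, the exponential weight in Thomas' method has a fixed direction, which is tangent to any closed smooth interface somewhere. The usual Carleman estimates for jumping coefficients, such as \cite{LR}, use a convexified weight which is transversal and adapted to the interface, so they are not available.

We now describe the model. Let $\Lambda\subset\R^3$ be a lattice. Let $\cS$ be a $\Lambda$-invariant family of pairwise disjoint spheres, finite modulo $\Lambda$, and let $\Sigma$ be their union. By a sphere we mean the surface, so one sphere may enclose others. We call a function $\gamma$ \textbf{admissible} if
\begin{equation}\label{E:adm}
\gamma=\gamma_0\,b^2,
\end{equation}
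where $\gamma_0$ and $b$ are positive and $\Lambda$-periodic, $\gamma_0$ is constant on each component of $\R^3\setminus\Sigma$, and $b\in C^2(\R^3)$. The main case is $b=1$.

For an admissible permittivity $\eps$ and permeability $1$, a time-harmonic electric field of frequency $\omega$ solves
\begin{equation}\label{E:Maxw}
\nabla\times\nabla\times E=\lambda\eps E,\qquad \nabla\cdot(\eps E)=0,\qquad \lambda=\omega^2 .
\end{equation}
Let $M$ be the self-adjoint operator in $L^2(\R^3,\C^3;\eps\dd x)$ given by the form $\int|\nabla\times E|^2$ on $H(\mathrm{curl})$. Its kernel consists of the curl-free fields. The \textbf{Maxwell operator} is the part of $M$ in
$$(\ker M)^\perp=\{E\in L^2(\R^3,\C^3):\nabla\cdot(\eps E)=0\}.$$
We also study the \textbf{scalar operator}
$$L=\rho^{-1}(-\nabla\cdot\gamma\nabla+V)\quad\text{in }L^2(\R^3;\rho\dd x),$$
defined by its form on $H^1(\R^3)$. Here $\gamma$ is admissible, $V$ and $\rho$ are real, bounded, measurable and periodic, and $\inf\rho>0$.

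Section \ref{S:pencil} reduces absolute continuity to the injectivity of an operator pencil, and Section \ref{S:main} states the results. We estimate fields in a homogeneous medium in Section \ref{S:free} and near one sphere in Section \ref{S:sphere}. The theorems are proved in Section \ref{S:periodic}. Section \ref{S:time} draws a consequence for the time dependent equations, and Section \ref{S:concl} says what remains open. Two classical facts are collected in the appendices.

After a rotation and a dilation we may assume that
$$e_1=(1,0,0)\in\Lambda .$$
We write $x=(x_1,y)$ with $y\in\R^2$, $\T=\R^3/\Lambda$, and $\Lambda^*=\{n:n\cdot\Lambda\subset2\pi\Z\}$. The symbol $\|\cdot\|$ denotes the $L^2$-norm, and $\|\cdot\|_X$ the $L^2$-norm over $X$. For periodic and quasi-periodic objects, norms and measures are taken over one period cell. A hat denotes the unitary Fourier transform in $y$.

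\section{Periodic Pencils and Absolute Continuity}\label{S:pencil}

This section is a version of Thomas' argument which needs no regularity of the coefficients. For $\kappa\in\C^3$ put $D_\kappa=\nabla+\ri\kappa$. The Floquet--Bloch transform \cite{K01,K16} represents $M$ and $L$ as direct integrals of operators $M(k)$ and $L(k)$ on $\T$. These are obtained on replacing $\nabla$ by $D_k$, where $k\in\R^3$ runs through a cell of $\Lambda^*$. We introduce the pencils
\begin{align*}
T_L(\kappa;\lambda)v&=D_\kappa\cdot(\gamma D_\kappa v)+(\lambda\rho-V)v,\\
T_M(\kappa;\lambda)(A,\varphi)&=\big((D_\kappa\cdot D_\kappa)A+\lambda\eps E,\ D_\kappa\cdot(\eps E)\big),\qquad E:=A+D_\kappa\varphi .
\end{align*}
They act from $H^1(\T)$ to $H^{-1}(\T)$, with one and four components respectively. They are polynomial in $(\kappa,\lambda)$. They are also compact perturbations of the isomorphisms $\nabla\cdot\gamma\nabla-1$ and $\operatorname{diag}(\Delta-1,\nabla\cdot\eps\nabla-1)$, and hence Fredholm of index zero.

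\begin{lemma}\label{L:fibre}
Let $k\in\R^3\setminus\Lambda^*$. Then $L(k)$ and $M(k)$ have pure point spectrum. If $\lambda$ is an eigenvalue of $L(k)$, or a non-zero eigenvalue of $M(k)$, then the corresponding pencil is not injective at $(k;\lambda)$.
\end{lemma}

\begin{proof}
For $L(k)$ this is clear. By Fourier series, each $E$ in the form domain of $M(k)$ can be written as $E=A+D_k\varphi$ with $\varphi\in H^1$, $D_k\cdot A=0$ and $\|A\|_{H^1}\le C_k\|D_k\times E\|$. The kernel of $M(k)$ is therefore $D_kH^1$. If $E$ is orthogonal to it, then $E$ is the orthogonal projection of $A$ onto $(\ker M(k))^\perp$. Thus $M(k)$ has compact resolvent on this subspace. For an eigenfunction with $\lambda\ne0$ we have $-(D_k\cdot D_k)A=D_k\times D_k\times E=\lambda\eps E$, and hence also $D_k\cdot(\eps E)=0$.
\end{proof}

\begin{lemma}\label{L:criterion}
Let $T$ be $T_M$ or $T_L$. Suppose that for all $\lambda\in\R$ and $k'\in\R^2$ there is $z\in\C$ such that $T((z,k');\lambda)$ is injective. Then the Maxwell operator, respectively $L$, has purely absolutely continuous spectrum.
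\end{lemma}

\begin{proof}
Let $N\subset\R$ be a Borel null set, with $0\notin N$ in the Maxwell case. Fix $k'$. Near any $(z_0,\lambda_0)\in\R^2$, the pairs $(z,\lambda)\in\C^2$ at which $T$ is not invertible are the zeros of a holomorphic function, namely the determinant of a finite-dimensional Schur complement. By the hypothesis and the analytic Fredholm theorem, this function does not vanish identically for $\lambda=\lambda_0$. By the Weierstrass preparation theorem, its zeros near $(z_0,\lambda_0)$ form finitely many branches $z=z_j(\lambda)$, which are locally holomorphic for $\lambda\neq\lambda_0$. Each branch maps $N$ to a set of zero length. Countably many such neighbourhoods cover $\R^2$.

Hence, for almost every real $k_1$, the operator $T((k_1,k');\lambda)$ is injective for all $\lambda\in N$. By Lemma \ref{L:fibre} and Fubini's theorem, the spectral projection of $N$ vanishes in almost every fibre.
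\end{proof}

From now on we fix $k\in\R^3$ with
\begin{equation}\label{E:k}
k_1\in\pi+2\pi\Z
\end{equation}
and take $\kappa=k-\ri\tau e_1$ with $\tau\in\R$. Let $H^s_k=e^{\ri k\cdot x}H^s(\T)$ and $L^2_k=H^0_k$. These functions change sign under $x_1\mapsto x_1+1$. Multiplication by $e^{\ri k\cdot x}$ turns $D_\kappa$ and $D_\kappa\cdot D_\kappa$ into
$$\nabla_\tau:=\nabla+\tau e_1=e^{-\tau x_1}\nabla e^{\tau x_1},\qquad
\Delta_\tau:=\nabla_\tau\cdot\nabla_\tau=\Delta+2\tau\partial_1+\tau^2 .$$

\section{Main Results}\label{S:main}

We first explain informally why the contrast should not matter. For large $\tau$, a solution of size $e^{\tau x_1}$ is a superposition of evanescent waves. When such a wave crosses an interface transversally, it is multiplied by the electrostatic transmission coefficient. It also produces an image wave, which, relative to $e^{\tau x_1}$, is confined to a thin layer. A passage through a ball with coefficient $\gamma_i$ in a host $\gamma_e$ thus multiplies the wave by $4\gamma_i\gamma_e/(\gamma_i+\gamma_e)^2$. This factor may be very small, but it is positive, so it cannot produce the change of sign required by \eqref{E:k}.

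This picture fails on the equator of each sphere, where $e_1$ is tangent to the interface. The main task is to show that the field cannot concentrate there.

\begin{mainthm}[Maxwell operator]\label{T:Maxw}
For every admissible $\eps$ the Maxwell operator has purely absolutely continuous spectrum. In particular, \eqref{E:Maxw} has no non-zero solution in $H(\mathrm{curl};\R^3)$.
\end{mainthm}

\begin{mainthm}[Scalar operator]\label{T:scalar}
For every admissible $\gamma$ the operator $L$ has purely absolutely continuous spectrum.
\end{mainthm}

Both theorems follow from the next estimate, which has the same order in $\tau$ as in a homogeneous medium.

\begin{mainthm}[Resolvent estimate]\label{T:est}
Let $\gamma$ be admissible and let $k$ satisfy \eqref{E:k}. There are $C,\tau_0>0$ such that
\begin{equation}\label{E:est}
|\tau|\,\|v\|+\|\nabla v\|\le C\,\|\nabla_\tau\cdot(\gamma\nabla_\tau v)\|
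\end{equation}
whenever $|\tau|\ge\tau_0$, $v\in H^1_k$ and $\nabla_\tau\cdot(\gamma\nabla_\tau v)\in L^2_k$.
\end{mainthm}

\begin{example}
Theorem \ref{T:Maxw} covers any periodic arrangement of non-touching dielectric balls or spherical voids in a homogeneous host. A cell may contain any finite number of them, of different sizes and materials. The balls may be coated, and the coatings need not be concentric.
\end{example}

\begin{remark}
The second statement of Theorem \ref{T:Maxw} concerns one frequency at a time. It therefore also excludes trapped states in a dispersive crystal at each real $\omega$ for which $\eps(\cdot,\omega)$ is admissible.
\end{remark}

\section{The Homogeneous Medium}\label{S:free}

We begin with Thomas' estimate.

\begin{lemma}\label{L:Thomas}
Let $|\tau|\ge1$ and let $U$ be smooth, real, periodic and independent of $x_1$. Then $\Delta_\tau+U:H^2_k\to L^2_k$ is bijective, and for $w\in H^2_k$
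$$2\pi|\tau|\,\|w\|\le2|\tau|\,\|\partial_1w\|\le\|(\Delta_\tau+U)w\|,\qquad\|\nabla w\|\le\|\Delta_\tau w\| .$$
\end{lemma}

\begin{proof}
All $\xi\in k+\Lambda^*$ satisfy $|\xi_1|\ge\pi$. Moreover,
$$\re\langle(\Delta_\tau+U)w,\partial_1w\rangle=2\tau\|\partial_1w\|^2,\qquad
\|\nabla w\|^2=\tau^2\|w\|^2-\re\langle\Delta_\tau w,w\rangle .$$
This gives the inequalities. Bijectivity follows because the index is zero.
\end{proof}

Next we estimate fields on thin sets. For $\tau\ge1$ and $\eta\in\R^2$ with $|\eta|\neq0,\tau$, the bounded fundamental solution of $(\partial_t+\tau)^2-|\eta|^2$ is
$$
\Gamma(t,\eta)=\one_{\{t>0\}}e^{-\tau t}\,\frac{\sinh(|\eta|t)}{|\eta|}\quad(|\eta|<\tau),\qquad
\Gamma(t,\eta)=-\frac{e^{-\tau t-|\eta||t|}}{2|\eta|}\quad(|\eta|>\tau).
$$
Using $\sinh s\le se^s$ when $|\eta|<\tau/2$, and $\sinh s\le e^s/2$ otherwise, we find
\begin{equation}\label{E:Gamma}
|\Gamma(t,\eta)|\le2\tau^{-1}\exp\big(-\tfrac12\big||\eta|-\tau\big|\,|t|\big).
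\end{equation}
Define $G_\tau$ by $\widehat{G_\tau f}(x_1,\eta)=\int\Gamma(x_1-s,\eta)\hat f(s,\eta)\dd s$. The homogeneous equation has no non-zero bounded solution on $\R$. Hence $w=G_\tau\Delta_\tau w$ for compactly supported $w\in H^2(\R^3)$.

\begin{lemma}\label{L:slices}
Let $\tau\ge1$, let $f\in L^2(\R^3)$ be supported in a fixed ball, and put $w=G_\tau f$. Then, for all $x_1$ and every annulus or disc $X\subset\R^2$,
\begin{align}
\|w(x_1,\cdot)\|&\le2\tau^{-1}\int\|f(s,\cdot)\|\dd s\le C\tau^{-1}\|f\|,\label{E:slice}\\
\|w(x_1,\cdot)\|_X&\le C|X|^{1/8}\tau^{-1}\|f\| .\label{E:annulus}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{E:slice} follows from \eqref{E:Gamma} and Minkowski's inequality. Write $w=w'+w''$, where $w'$ contains the frequencies with $||\eta|-\tau|\le K$. By \eqref{E:Gamma} and the Cauchy--Schwarz inequality in $s$,
$$\|w''(x_1,\cdot)\|\le CK^{-1/2}\tau^{-1}\|f\|.$$
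By Lemma \ref{L:Bessel} and \eqref{E:slice},
$$\|w'(x_1,\cdot)\|_X\le CK^{1/2}|X|^{1/4}\tau^{-1}\|f\|.$$
Choose $K=|X|^{-1/4}$.
\end{proof}

Let $S_\delta$ denote the open $\delta$-neighbourhood of a sphere $S$.

\begin{corollary}\label{C:thin}
Let $S\in\cS$, $|\tau|\ge1$ and $0<\delta\le1$, and let $J$ be an interval. If $w\in H^2(\R^3)$ is supported in a fixed ball, or if $w\in H^2_k$, then
$$\|w\|_{S_\delta\cap\{x_1\in J\}}\le C\delta^{1/8}|J|^{1/2}|\tau|^{-1}\|\Delta_\tau w\| .$$
\end{corollary}

\begin{proof}
The substitution $x\mapsto-x$ reduces the claim to $\tau\ge1$. Each non-empty section of $S_\delta$ by a plane $x_1=\mathrm{const}$ is an annulus or a disc of area at most $C\delta$. For compactly supported $w$ we integrate the square of \eqref{E:annulus} over $J$. For $w\in H^2_k$ we apply this to $\chi w$, with a fixed cut-off $\chi$ equal to $1$ on $S_1$. Lemma \ref{L:Thomas} gives $\|\Delta_\tau(\chi w)\|\le C\|\Delta_\tau w\|$.
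\end{proof}

\section{A Single Spherical Interface}\label{S:sphere}

In this section $S=\{|x|=R\}$, and $\gamma_0$ equals $\gamma_i>0$ inside $S$ and $\gamma_e>0$ outside. We fix a shell $\cO=\{R/\varrho<|x|<\varrho R\}$ with $\varrho>1$, and put $\Pi_\pm=\{\pm x_1>0\}$. We consider a function $u$ with compact support in $\cO$, of class $H^2$ on each side of $S$, such that
\begin{equation}\label{E:IFC}
u\ \text{ and }\ \gamma_0\partial_nu\ \text{ do not jump across }S .
\end{equation}
Here $\partial_n$ is the radial derivative. Derivatives of $u$ are taken on each side separately. We assume that, for some $\tau\ge1$,
\begin{equation}\label{E:norm}
\|e^{-\tau x_1}u\|+\tau^{-1}\|e^{-\tau x_1}\nabla u\|+\tau^{-1}\|e^{-\tau x_1}\Delta u\|\le1 .
\end{equation}
All constants in this section are independent of $u$ and $\tau$.

\subsection{Two Image Transformations}

We use Kelvin's method of images. The inversion $I(x)=R^2x/|x|^2$ preserves $\cO$ and $\Pi_\pm$. Since it is conformal, on $\cO\setminus S$ we have
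\begin{equation}\label{E:chain}
|\nabla(u\circ I)|\le C|\nabla u|\circ I,\qquad|\Delta(u\circ I)|\le C(|\Delta u|+|\nabla u|)\circ I .
\end{equation}
Put $\alpha_+=2\gamma_e/(\gamma_i+\gamma_e)$ and $\alpha_-=2\gamma_i/(\gamma_i+\gamma_e)$, and define
\begin{equation}\label{E:fpm}
f_+=\begin{cases}u,&|x|<R,\\ \alpha_+u+(1-\alpha_+)\,u\circ I,&|x|>R,\end{cases}\qquad
f_-=\begin{cases}\alpha_-u+(1-\alpha_-)\,u\circ I,&|x|<R,\\ u,&|x|>R.\end{cases}
\end{equation}
The inversion fixes $S$ and reverses the normal derivative there. So $f_+$ does not jump, and by \eqref{E:IFC} its normal derivative from outside is
$$\big(\alpha_+\gamma_i/\gamma_e-(1-\alpha_+)\big)\partial_nu|_{\rm inside}=\partial_nu|_{\rm inside}.$$
The same computation applies to $f_-$. Hence $f_\pm\in H^2(\R^3)$, with support in $\cO$.

Each transformation is compatible with the weight in one half-space. Indeed, let
$$d(x):=x_1-I(x)_1=x_1\big(1-R^2/|x|^2\big).$$
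Then $e^{-\tau x_1}(h\circ I)=e^{-\tau d}\,(e^{-\tau x_1}h)\circ I$ for any function $h$. We have $d>0$ in $\Pi_+$ outside $S$ and in $\Pi_-$ inside $S$. By \eqref{E:norm} and \eqref{E:chain}, the functions $w_\pm:=e^{-\tau x_1}f_\pm$ therefore satisfy
\begin{equation}\label{E:wpm}
\|w_\pm\|_{\Pi_\pm}+\tau^{-1}\|\nabla_\tau w_\pm\|_{\Pi_\pm}+\tau^{-1}\|\Delta_\tau w_\pm\|_{\Pi_\pm}\le C .
\end{equation}
On the side of $S$ where \eqref{E:fpm} modifies $u$, we can recover it as $u=\alpha_\pm^{-1}\big(f_\pm-(1-\alpha_\pm)f_\pm\circ I\big)$. Consequently
\begin{equation}\label{E:inverse}
|u|\le C\big(|f_\pm|+|f_\pm\circ I|\big)\ \text{ in }\cO,\qquad
|e^{-\tau x_1}u|\le C\big(|w_\pm|+|w_\pm\circ I|\big)\ \text{ in }\cO\cap\Pi_\pm .
\end{equation}

\subsection{The Estimate at the Equator}

The bound \eqref{E:wpm} alone would allow $w_\pm$ to concentrate at the plane $x_1=0$. The following proposition excludes this. Its first step pairs $u$ with its mirror image. This is Friedlander's idea \cite{Friedlander}, used here for one sphere rather than for the whole medium.

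\begin{proposition}\label{P:equator}
Under \eqref{E:IFC} and \eqref{E:norm} we have $\|w_\pm(x_1,\cdot)\|\le C$ for all $\pm x_1\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the unweighted energy in $\Pi_-$.} The function $\check u(x)=u(-x_1,y)$ also satisfies \eqref{E:IFC}. Put
$$Q=\int_{x_1=0}\gamma_0\,\bar u\,\partial_1u\dd y.$$
We apply Green's formulas in the two parts of $\Pi_-\setminus S$. The terms on $S$ cancel by \eqref{E:IFC}. On $x_1=0$ we have $\check u=u$ and $\partial_1\check u=-\partial_1u$. Therefore
$$
\int_{\Pi_-}\gamma_0|\nabla u|^2=Q-\int_{\Pi_-}\gamma_0\,\bar u\,\Delta u,\qquad
\int_{\Pi_-}\gamma_0\big(\overline{\check u}\,\Delta u-u\,\overline{\Delta\check u}\big)=2\re Q .
$$
In the second identity each product contains one factor evaluated at $x_1$ and one at $-x_1$. The exponential weights thus cancel, and \eqref{E:norm} gives $|\re Q|\le C\tau$. The last integral in the first identity is also bounded by $C\tau$, because $e^{-\tau x_1}\ge1$ in $\Pi_-$. Since $\gamma_0>0$, we obtain with \eqref{E:chain}
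\begin{equation}\label{E:energy}
\|\nabla u\|_{\Pi_-}+\|\nabla f_+\|_{\Pi_-}+\|\nabla f_-\|_{\Pi_-}\le C\tau^{1/2}.
\end{equation}

\emph{Step 2: the bound for $w_-$.} Let $\tilde w=G_\tau(\one_{\Pi_-}\Delta_\tau w_-)$. By \eqref{E:slice} and \eqref{E:wpm}, $\|\tilde w(x_1,\cdot)\|\le C$ for all $x_1$. For almost every $\eta$, the Fourier transform of $w_--\tilde w$ is bounded on $x_1<0$ and is a combination of $e^{(-\tau\pm|\eta|)x_1}$ there. It therefore vanishes if $|\eta|<\tau$. If $|\eta|>\tau$, it equals its value at $x_1=0$ times $e^{(|\eta|-\tau)x_1}$. By the trace inequality and \eqref{E:energy},
$$\int_{|\eta|>\tau}|\hat w_-(0,\eta)|^2\dd\eta\le\tau^{-1}\int|\eta|\,|\hat f_-(0,\eta)|^2\dd\eta\le\tau^{-1}\|\nabla f_-\|_{\Pi_-}^2\le C .$$
This proves the claim for $w_-$.

\emph{Step 3: the bound for $w_+$.} Step 2 gives $\|f_-\|_{\Pi_-}\le C\tau^{-1/2}$. By the first inequality in \eqref{E:inverse} the same bound holds for $u$, and hence for $f_+$. Together with \eqref{E:energy}, \eqref{E:chain} and \eqref{E:norm}, this yields
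\begin{equation}\label{E:fplus}
\|f_+\|_{\Pi_-}\le C\tau^{-1/2},\qquad\|\nabla f_+\|_{\Pi_-}\le C\tau^{1/2},\qquad\|\Delta f_+\|_{\Pi_-}\le C\tau .
\end{equation}
Fix a smooth function $\theta$ with $\theta=0$ on $(-\infty,-1]$ and $\theta=1$ on $[0,\infty)$. Put $w=\theta(\tau x_1)w_+$. Then
$$\Delta_\tau w=e^{-\tau x_1}\big(\theta(\tau x_1)\Delta f_++2\tau\theta'(\tau x_1)\partial_1f_++\tau^2\theta''(\tau x_1)f_+\big).$$
In the layer $-1/\tau<x_1<0$ this function has $L^2$-norm at most $C\tau^{3/2}$, by \eqref{E:fplus}. In $\Pi_+$ its norm is at most $C\tau$, by \eqref{E:wpm}. The Cauchy--Schwarz inequality in $x_1$, applied in each region, gives $\int\|\Delta_\tau w(s,\cdot)\|\dd s\le C\tau$. Now \eqref{E:slice} proves the claim for $w_+$.
\end{proof}

\section{The Periodic Interface Problem}\label{S:periodic}

\subsection{A Limit Measure}

We prove Theorem \ref{T:est} by contradiction, using a limit measure in the manner of \cite{Burq}. The substitution $x\mapsto-x$ preserves the hypotheses, so it suffices to treat $\tau>0$. Write
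$$P_\tau v=\gamma^{-1}\nabla_\tau\cdot(\gamma\nabla_\tau v).$$
If $v\in H^1_k$ and $P_\tau v\in L^2_k$, then $e^{\tau x_1}v$ is locally of class $H^2$ up to each sphere from both sides, and it satisfies \eqref{E:IFC} there. This is the standard regularity theorem for transmission problems \cite[Ch.~4]{McLean}. By \eqref{E:adm}, away from $\Sigma$ we have
\begin{equation}\label{E:offSigma}
\Delta_\tau v=P_\tau v-2b^{-1}\nabla b\cdot\nabla_\tau v,\qquad\Delta_\tau(bv)=bP_\tau v+v\Delta b .
\end{equation}
Testing with $\phi^2\bar v$, where $\phi\in C_c^\infty(\R^3)$ is real, gives
\begin{equation}\label{E:Cacc}
\int\gamma\phi^2\big(|\nabla v|^2-\tau^2|v|^2\big)=-\re\int\gamma\bar v\big(\phi^2P_\tau v+2\phi\nabla\phi\cdot\nabla_\tau v\big).
\end{equation}
The same identity holds on $\T$ with $\phi=1$. It shows that \eqref{E:est} follows from the bound $\tau\|v\|\le C\|P_\tau v\|$.

Suppose that this bound fails for every $C$ and $\tau_0$. Then there are a sequence $\tau\to\infty$ and functions $v=v_\tau\in H^1_k$ with
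\begin{equation}\label{E:seq}
\|v\|=1,\qquad\|P_\tau v\|=o(\tau),\qquad\|\nabla_\tau v\|\le C\tau .
\end{equation}
Along a subsequence, $|v|^2\dd x$ converges weakly to a periodic measure $\nu$ of mass $1$ per cell. By \eqref{E:Cacc}, every compact set $X$ satisfies
\begin{equation}\label{E:nu}
\limsup_{\tau\to\infty}\big(\|v\|_X^2+\tau^{-2}\|\nabla_\tau v\|_X^2\big)\le C\nu(X).
\end{equation}

Choose $\varrho>1$ so that the shells $\cO_S$ of Section \ref{S:sphere} around the spheres $S\in\cS$ are disjoint. Let $\cO_S'$ be the smaller shells with $\sqrt\varrho$ in place of $\varrho$. In formulas attached to a sphere $S$ we measure $x$ from its centre, and $R,I,d,\alpha_\pm$ refer to $S$.

\begin{lemma}\label{L:nu}
For each $S\in\cS$ and $r>0$,
$$\nu\big(\cO_S'\cap\{|x_1|<r\}\big)\le Cr,\qquad\nu(S)=0 .$$
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\cO_S)$ equal $1$ on $\cO_S'$. By \eqref{E:offSigma} and \eqref{E:seq}, the function $u=\chi e^{\tau x_1}v$ satisfies \eqref{E:IFC} and, up to a constant factor, \eqref{E:norm}. Let $w_\pm$ be the corresponding functions. By \eqref{E:inverse},
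$$|v|\le C\big(|w_\pm|+|w_\pm\circ I|\big)\quad\text{in }\cO_S'\cap\Pi_\pm.$$
The inversion changes $x_1$ by a bounded factor, so the first claim follows from Proposition \ref{P:equator}.

For fixed $r$, \eqref{E:wpm} gives $\|\Delta_\tau(\theta(\pm x_1/r-1)w_\pm)\|\le C_r\tau$. Corollary \ref{C:thin} then shows that $\nu(S_\delta\cap\{|x_1|>2r\})\le C_r\delta^{1/4}$ for small $\delta$. Hence $\nu(S\cap\{x_1\neq0\})=0$. The equator is a null set by the first claim.
\end{proof}

In $\cO_S'\cap\Pi_\pm$ we define the image wave
$$c_S=\one_{\{d>0\}}\,(\alpha_\pm^{-1}-1)\,e^{-\tau d}\,v\circ I .$$
Its derivatives are taken away from $\{d=0\}=S\cup\{x_1=0\}$.

\begin{lemma}\label{L:image}
On compact subsets of $\cO_S'$, the functions $c_S$, $\tau^{-1}\nabla_\tau c_S$ and $\tau^{-1}\Delta_\tau c_S$ tend to zero in $L^2$.
\end{lemma}

\begin{proof}
By \eqref{E:chain} and \eqref{E:offSigma}, all three are bounded pointwise by
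$$C\one_{\{d>0\}}e^{-\tau d}\big(|v|+\tau^{-1}|\nabla_\tau v|+\tau^{-1}|P_\tau v|\big)\circ I.$$
On $\{d\ge\delta\}$ the exponential tends to zero uniformly. The set $\cO_S'\cap\{d=0\}$ is invariant under $I$, and it is $\nu$-null by Lemma \ref{L:nu}. By \eqref{E:nu} and \eqref{E:seq}, the upper limit of the contribution of $\{0<d<\delta\}$ therefore tends to zero with $\delta$.
\end{proof}

\subsection{Replacing the Interfaces by a Real Potential}

Let $r>0$ be so small that $S_{5r}\subset\cO_S'$ for all $S$. Until the end of the proof of Theorem \ref{T:est}, the constants $c,C>0$ are \emph{independent of $r$ and $\tau$}. The symbols $O$ and $o$ refer to $L^2$-norms as $\tau\to\infty$ with $r$ fixed. All choices below are made periodically.

We need the tubes around the equators,
$$Y_r=\bigcup_{S\in\cS}\big\{|x_1|\le r,\ \big||x|-R\big|\le r\big\}.$$
Lemma \ref{L:nu} gives $\nu(Y_{3r})\le Cr$. Choose a smooth function $0\le\zeta\le1$ with $\zeta=0$ on $Y_{2r}$, $\zeta=1$ outside $Y_{3r}$ and $|\nabla\zeta|\le C/r$. Choose also $\chi_S\in C_c^\infty(S_r)$ with values in $[0,1]$ and equal to $1$ near $S$.

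Let $\beta_S$ be a smooth real function on $\R$, independent of $r$, which equals $\log\alpha_-$ on $(-\infty,-1]$ and $-\log\alpha_+$ on $[1,\infty)$. Define
$$m_S=\begin{cases}\exp\beta_S(x_1/r),&|x|<R,\\1,&|x|>R,\end{cases}\qquad
m=\prod_{S}m_S,\qquad q=\sum_S(1-\chi_S)\,\partial_1\log m_S .$$
Then $c\le m\le C$, and $q$ is smooth, real and periodic. The term of $q$ belonging to $S$ vanishes outside the ball bounded by $S$, and its modulus is at most $r^{-1}|\beta_S'(x_1/r)|$. A set of bounded diameter meets only boundedly many balls. Hence
\begin{equation}\label{E:q}
\int_0^1\sup_{|y'|\le2}|q(x_1-s,y+y')|\dd s\le C\qquad\text{for all }x\in\R^3 .
\end{equation}
Finally, we set
$$F=\zeta\,m\,b\,\Big(v+\sum_S\chi_Sc_S\Big).$$

\begin{lemma}\label{L:F}
We have $F\in H^2_k$, $F=O(1)$, $\partial_1F=O(1)$ and
\begin{equation}\label{E:F}
\Delta_\tau F=2\tau qF+\tau g+o(\tau),
\end{equation}
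where $g$ is supported in $Y_{3r}$. Moreover,
\begin{equation}\label{E:Fg}
\limsup\|g\|\le Cr^{-1/2},\qquad\liminf\|F\|^2\ge c\,(1-Cr).
\end{equation}
\end{lemma}

\begin{proof}
The regularity has to be checked on the spheres, and on their equatorial planes within $S_r$. The latter points lie in the interior of $Y_{2r}$, where $F=0$. So do the points of $S$ with $|x_1|<2r$. Near any other point of $S$, \eqref{E:fpm} shows that
$$m_S(v+c_S)=w_-\ \text{ in }\Pi_-,\qquad m_S(v+c_S)=w_+/\alpha_+\ \text{ in }\Pi_+ .$$
These functions are of class $H^2$ across $S$, and the remaining factors are $C^2$ there. Thus $F\in H^2_k$, and its derivatives can be computed away from $\Sigma$.

The function $\chi_S\partial_1\log m_S$ is supported in $Y_r$. Hence $\zeta\nabla m=\zeta mq\,e_1$ away from $\Sigma$. By \eqref{E:offSigma} and \eqref{E:seq}, $\Delta_\tau(bv)=o(\tau)$ there. Lemma \ref{L:image} and the product rule now give
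\begin{align*}
\Delta_\tau F&=2\nabla(\zeta m)\cdot\nabla_\tau(bv)+o(\tau)\\
&=2q\,(\partial_1+\tau)F+\tau g+o(\tau),\qquad g:=2\tau^{-1}mb\,\nabla\zeta\cdot\nabla_\tau v .
\end{align*}
The first line shows that $\Delta_\tau F=O(\tau)$. By Lemma \ref{L:Thomas}, $F$ and $\partial_1F$ are then $O(1)$, and \eqref{E:F} follows.

By \eqref{E:nu}, $\limsup\|g\|\le Cr^{-1}\nu(Y_{3r})^{1/2}\le Cr^{-1/2}$. Finally $F=\zeta mbv+o(1)$, and $\int\zeta^2\dd\nu\ge1-\nu(Y_{3r})$. This gives the second bound in \eqref{E:Fg}.
\end{proof}

\subsection{Averaging the Potential}

The term $2\tau qF$ in \eqref{E:F} is not a small perturbation. We replace $q$ by its average
$$q_0(y)=\int_0^1q(s,y)\dd s$$
through conjugation with a symbol which solves a Cauchy--Riemann equation. Conjugations of this kind are used for magnetic potentials in \cite{Sobolev}. The point here is that, because $q$ is real, the bounds do not depend on $r$. Note that $|q_0|\le C$ by \eqref{E:q}.

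\begin{lemma}\label{L:psi}
There is a smooth function $\psi$ on $\T\times\R^2$ with
$$(\partial_1+\ri\eta\cdot\nabla_y)\psi(x,\eta)=q-q_0,\qquad|\re\psi(x,\eta)|\le C\quad\text{for }|\eta|\le2 .$$
\end{lemma}

\begin{proof}
On $(\R/\Z)\times\R$ let
$$\mathcal C(s,t)=\tfrac12\cot\pi(s+\ri t)+\tfrac{\ri}{2}\sgn t.$$
This kernel is integrable and decays exponentially in $t$. It satisfies $(\partial_s+\ri\partial_t)\mathcal C=\delta(s)\delta(t)-\delta(t)$. Hence
$$\psi(x,\eta)=\int_0^1\!\!\int_\R\mathcal C(s,t)\,q(x_1-s,y-t\eta)\dd t\dd s$$
is smooth, periodic in $x$, and solves the equation. As $q$ is real, $\re\psi$ is given by the same formula with the kernel
$$\re\mathcal C(s,t)=\frac{\sin2\pi s}{2(\cosh2\pi t-\cos2\pi s)},\qquad\int_\R|\re\mathcal C(s,t)|\dd t=\big|\tfrac12-s\big|\quad(0<s<1).$$
It follows that $\int_j^{j+1}|\re\mathcal C(s,t)|\dd t\le Ce^{-2\pi|j|}$ for all $j\in\Z$, uniformly in $s$. We apply \eqref{E:q} at the points $(x_1,y-j\eta)$ and sum over $j$.
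\end{proof}

\subsection{Proof of Theorem \ref{T:est}}

Let $\sigma\in C_c^\infty(\{|\eta|<2\})$ take values in $[0,1]$ and equal $1$ for $|\eta|\le3/2$. With the quantization of Appendix \ref{A:symbols}, put
$$a=\sigma e^{-\psi},\qquad W=\Op(a)F\in H^2_k .$$
The symbol of $\Delta_\tau$ has modulus at least $\tau^2$ where $|(\xi_2,\xi_3)|\ge3\tau/2$. Since $\Delta_\tau F=O(\tau)$, it follows from Lemma \ref{L:symbols} that
$$F=\Op(\sigma^2)F+o(1)=\Op(\sigma e^{\psi})W+o(1).$$
Lemmas \ref{L:psi} and \ref{L:symbols} thus give
\begin{equation}\label{E:FW}
\|F\|\le C\|W\|+o(1),\qquad\limsup\|\Op(a)\|\le C .
\end{equation}

Direct differentiation shows that
$$\Delta_\tau W=\Op(a)\Delta_\tau F+2\tau\Op\big((\partial_1+\ri\eta\cdot\nabla_y)a\big)F+2\Op(\partial_1a)\partial_1F+\Op(\Delta_xa)F .$$
The second term equals $-2\tau(q-q_0)W$, and the last two terms are $O(1)$. We insert \eqref{E:F} and use that the commutator of $\Op(a)$ and $q$ has norm $O(1/\tau)$. This gives
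$$(\Delta_\tau-2\tau q_0)W=\tau\Op(a)g+o(\tau).$$
Choose a smooth function $0\le\tilde\zeta\le1$, supported in $Y_{4r}$ and equal to $1$ on $Y_{3r}$. Since $g=\tilde\zeta g$, the same commutator bound yields
\begin{equation}\label{E:W}
(\Delta_\tau-2\tau q_0)W=\tau\tilde\zeta\Op(a)g+o(\tau).
\end{equation}

By Lemma \ref{L:Thomas}, the adjoint equation $(\Delta_{-\tau}-2\tau q_0)Z=\tau W$ has a solution $Z\in H^2_k$ with $\|Z\|\le\|W\|$. As $|q_0|\le C$, we have $\|\Delta_{-\tau}Z\|\le C\tau\|W\|$. Corollary \ref{C:thin} then gives
$$\|Z\|_{Y_{4r}}\le Cr^{5/8}\|W\| .$$
We pair \eqref{E:W} with $Z$ and use \eqref{E:Fg} and \eqref{E:FW}:
$$\|W\|^2=\langle\Op(a)g,\tilde\zeta Z\rangle+o(1)\le Cr^{-1/2}r^{5/8}\|W\|+o(1).$$
Hence $\limsup\|W\|\le Cr^{1/8}$, and by \eqref{E:FW} also $\limsup\|F\|\le Cr^{1/8}$. For small $r$ this contradicts \eqref{E:Fg}. \qed

\subsection{Proof of Theorem \ref{T:scalar}}

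Fix $\lambda\in\R$ and $k=(\pi,k')$. An element of the kernel of $T_L(k-\ri\tau e_1;\lambda)$ corresponds to $v\in H^1_k$ with $\nabla_\tau\cdot(\gamma\nabla_\tau v)=(V-\lambda\rho)v$. Theorem \ref{T:est} gives $\tau\|v\|\le C\|v\|$, so $v=0$ for large $\tau$. Lemma \ref{L:criterion} completes the proof. \qed

\subsection{Proof of Theorem \ref{T:Maxw}}

Fix $\lambda\in\R$ and $k=(\pi,k')$, and let $\tau$ be large. An element of the kernel of $T_M(k-\ri\tau e_1;\lambda)$ corresponds to $A,\varphi\in H^1_k$ with
\begin{equation}\label{E:Aphi}
\Delta_\tau A=-\lambda\eps E,\qquad\nabla_\tau\cdot(\eps E)=0,\qquad E=A+\nabla_\tau\varphi .
\end{equation}

\emph{The vector potential.} We have $A\in H^2_k$ and $\Delta_\tau(\nabla_\tau\cdot A)=0$. The symbol of $\Delta_\tau$ does not vanish on $k+\Lambda^*$, so $\nabla_\tau\cdot A=0$. Lemma \ref{L:Thomas} gives
$$\tau\|A\|+\|\nabla A\|\le C\|E\| .$$
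For each sphere and small $\delta$, the trace inequality and Corollary \ref{C:thin} yield
$$\|A\|_{L^2(S)}^2\le C\big(\delta^{-1}\|A\|_{S_\delta}^2+\delta\|\nabla A\|^2\big)\le C\big(\delta^{-3/4}\tau^{-2}+\delta\big)\|E\|^2 .$$
With $\delta=\tau^{-8/7}$ we obtain $\|A\|_{L^2(\Sigma)}\le C\tau^{-4/7}\|E\|$.

\emph{The scalar potential.} Since $\nabla_\tau\cdot A=0$, the second equation in \eqref{E:Aphi} reads
$$\nabla_\tau\cdot(\eps\nabla_\tau\varphi)=-A\cdot\nabla\eps .$$
Here $\nabla\eps$ is the sum of a bounded function and a measure with bounded density on $\Sigma$. The operator $\nabla_{-\tau}\cdot\eps\nabla_{-\tau}:H^1_k\to H^{-1}_k$ has index zero, and it is injective by Theorem \ref{T:est}. So there is $z\in H^1_k$ with $\nabla_{-\tau}\cdot(\eps\nabla_{-\tau}z)=\varphi$. By \eqref{E:est},
$$\tau\|z\|+\|\nabla z\|\le C\|\varphi\|,\qquad\|z\|^2_{L^2(\Sigma)}\le C\|z\|\,\|z\|_{H^1}\le C\tau^{-1}\|\varphi\|^2 .$$
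Therefore
$$\|\varphi\|^2=-\langle A\cdot\nabla\eps,z\rangle\le C\big(\|A\|\,\|z\|+\|A\|_{L^2(\Sigma)}\|z\|_{L^2(\Sigma)}\big)\le C\tau^{-15/14}\|E\|\,\|\varphi\| .$$
Testing $\nabla_\tau\cdot(\eps E)=0$ with $\bar\varphi$ gives
$$\int\eps\big(|\nabla\varphi|^2-\tau^2|\varphi|^2\big)=-\re\int\eps A\cdot\nabla_{-\tau}\bar\varphi,$$
and hence $\|\nabla\varphi\|\le C(\tau\|\varphi\|+\|A\|)$.

Altogether, $\|E\|\le C(\|A\|+\tau\|\varphi\|)\le C\tau^{-1/14}\|E\|$. For large $\tau$ this forces $E=0$, and then $A=0$ and $\varphi=0$. Lemma \ref{L:criterion} completes the proof. \qed

\section{Consequences for the Time Dependent Equations}\label{S:time}

Consider the system
$$\eps\,\partial_t\mathcal E=\nabla\times\mathcal H,\qquad\partial_t\mathcal H=-\nabla\times\mathcal E,\qquad\nabla\cdot(\eps\mathcal E)=\nabla\cdot\mathcal H=0 .$$

\begin{corollary}
Let $\eps$ be admissible. For every solution of finite energy and every ball $B$,
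$$\int_B\big(\eps|\mathcal E(t)|^2+|\mathcal H(t)|^2\big)\dd x\to0\qquad(t\to\pm\infty).$$
\end{corollary}

\begin{proof}
The square of the self-adjoint generator is the direct sum of the Maxwell operator and of $\nabla\times\eps^{-1}\nabla\times$ on divergence-free fields. The two summands are unitarily equivalent, by the polar decomposition of the curl. So the generator has purely absolutely continuous spectrum, and every solution tends weakly to zero by the Riemann--Lebesgue lemma.

For data in the domain of the generator, both curls stay bounded in $L^2$. Weber's theorem \cite{Weber} states that fields supported in a fixed ball, with $E$, $\nabla\times E$ and $\nabla\cdot(\eps E)$ bounded in $L^2$, form a precompact set in $L^2$. We apply it to cut-offs of $\mathcal E(t)$, and with $\eps=1$ to cut-offs of $\mathcal H(t)$. This gives strong convergence on $B$. General data follow by density and conservation of energy.
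\end{proof}

\section{Conclusion}\label{S:concl}

We have shown that a periodic array of disjoint dielectric spheres has no flat bands, whatever its contrast and arrangement. Positivity of the coefficient is used in two essential places. It gives the energy bound \eqref{E:energy}, and it makes the potential $q$ real.

The shape of the inclusions matters in Section \ref{S:sphere}, where we use both the inversion and the mirror symmetry of a single sphere. Our proof does not cover inclusions of other shapes, touching or overlapping spheres, or a jumping permeability. In particular, it leaves open the question of flat bands for connected two-phase networks such as those designed in \cite{Itin}.

\appendix
\section{An Estimate on Annuli}

The following is a special case of the estimates for radial weights in \cite{BRV,CS}. We include its short proof.

\begin{lemma}\label{L:Bessel}
Let $h\in L^2(\R^2)$, with $\hat h$ supported in $\{||\eta|-\tau|\le K\}$. Then every annulus or disc $X$ satisfies
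$$\|h\|_X^2\le CK|X|^{1/2}\|h\|^2,$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
After a translation, $X=\{s_1\le|y|\le s_2\}$. In polar coordinates write $\hat h=\sum_jh_j(p)e^{\ri j\vartheta}$. Then
$$h(s,\vartheta)=\sum_j\ri^je^{\ri j\vartheta}\int h_j(p)J_j(ps)\,p\dd p,$$
where $p$ ranges over an interval of length at most $2K$. We use the classical bound $J_j(t)^2\le C|t^2-j^2|^{-1/2}$, valid for all $j\in\Z$ and $t>0$ \cite[\S8.5, \S13.74]{Watson}. It gives
$$\int_{s_1}^{s_2}J_j(ps)^2\,ps\dd s\le C\int_{s_1}^{s_2}\frac{s\dd s}{|s^2-j^2/p^2|^{1/2}}\le C(s_2^2-s_1^2)^{1/2}.$$
The claim follows from orthogonality in $\vartheta$ and the Cauchy--Schwarz inequality in $p$.
\end{proof}

\section{Symbol Calculus for Quasi-Periodic Functions}\label{A:symbols}

Let $a$ be a smooth function on $\T\times\R^2$, bounded together with all its derivatives. For $F=\sum_{\xi\in k+\Lambda^*}F_\xi e^{\ri\xi\cdot x}$, with $\xi=(\xi_1,\xi')$, we define
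$$\Op(a)F=\sum_\xi a(x,\xi'/\tau)F_\xi e^{\ri\xi\cdot x}.$$
If $a$ does not depend on $\eta$, this is multiplication by $a$. The following facts are standard, cf.\ \cite[Ch.~4 and 5]{Zworski}.

\begin{lemma}\label{L:symbols}
For such symbols $a$ and $\tilde a$ we have, in the operator norm of $L^2_k$ as $\tau\to\infty$,
$$\Op(a)\Op(\tilde a)=\Op(a\tilde a)+O(1/\tau),\quad\Op(a)^*=\Op(\bar a)+O(1/\tau),\quad\limsup\|\Op(a)\|\le\sup|a| .$$
\end{lemma}

\begin{proof}
Expanding $a$ in a Fourier series gives
$$\Op(a)=\sum_{n\in\Lambda^*}e^{\ri n\cdot x}a_n(-\ri\nabla_y/\tau),$$
where $\|a_n\|_{C^1}$ decays rapidly in $n$. Moving a multiplier past $e^{\ri n\cdot x}$ shifts its argument by at most $|n|/\tau$. This proves the first two formulas. For $K>\sup|a|$ put $\tilde a=(K^2-|a|^2)^{1/2}$. Then
$$\Op(a)^*\Op(a)+\Op(\tilde a)^*\Op(\tilde a)=K^2+O(1/\tau),$$
which proves the third.
\end{proof}

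\begin{thebibliography}{99}\small

\bibitem{BRV} J.~A. Barcel\'o, A.~Ruiz, and L.~Vega. Weighted estimates for the Helmholtz equation and some applications. \emph{J. Funct. Anal.}, 150:356--382, 1997.

\bibitem{Burq} N.~Burq. Semi-classical estimates for the resolvent in nontrapping geometries. \emph{Int. Math. Res. Not.}, 2002(5):221--241, 2002.

\bibitem{CS} A.~Carbery and F.~Soria. Pointwise Fourier inversion and localisation in $\R^n$. \emph{J. Fourier Anal. Appl.}, 3:847--858, 1997.

\bibitem{Demchenko} M.~N. Demchenko. Nonunique continuation for the Maxwell system. \emph{J. Math. Sci.}, 185:554--566, 2012.

\bibitem{DL} G.~De~Nittis and M.~Lein. The perturbed Maxwell operator as pseudodifferential operator. \emph{Doc. Math.}, 19:63--101, 2014.

\bibitem{Filonov} N.~Filonov. Second-order elliptic equation of divergence form having a compactly supported solution. \emph{J. Math. Sci.}, 106:3078--3086, 2001.

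\bibitem{Friedlander} L.~Friedlander. On the spectrum of a class of second order periodic elliptic differential operators. \emph{Comm. Math. Phys.}, 229:49--55, 2002.

\bibitem{Itin} A.~Itin. Packing the Bragg sphere: complete three-dimensional photonic band gaps at the refractive index of polymers (1.55). arXiv:2611.32789, 2026.

\bibitem{K01} P.~Kuchment. The mathematics of photonic crystals. In \emph{Mathematical Modeling in Optical Science}, pages 207--272. SIAM, Philadelphia, 2001.

\bibitem{K16} P.~Kuchment. An overview of periodic elliptic operators. \emph{Bull. Amer. Math. Soc.}, 53:343--414, 2016.

\bibitem{KL} P.~Kuchment and S.~Levendorski\u{\i}. On the structure of spectra of periodic elliptic operators. \emph{Trans. Amer. Math. Soc.}, 354:537--569, 2002.

\bibitem{LR} J.~Le~Rousseau and L.~Robbiano. Carleman estimate for elliptic operators with coefficients with jumps at an interface in arbitrary dimension and application to the null controllability of linear parabolic equations. \emph{Arch. Ration. Mech. Anal.}, 195:953--990, 2010.

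\bibitem{McLean} W.~McLean. \emph{Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press, 2000.

\bibitem{Morame} A.~Morame. The absolute continuity of the spectrum of Maxwell operator in a periodic media. \emph{J. Math. Phys.}, 41:7099--7108, 2000.

\bibitem{MS} A.~Moroz and C.~Sommers. Photonic band gaps of three-dimensional face-centred cubic lattices. \emph{J. Phys.: Condens. Matter}, 11:997--1008, 1999.

\bibitem{Ohtaka} K.~Ohtaka. Energy band of photons and low-energy photon diffraction. \emph{Phys. Rev. B}, 19:5057--5067, 1979.

\bibitem{Sobolev} A.~V. Sobolev. Absolute continuity of the periodic magnetic Schr\"odinger operator. \emph{Invent. Math.}, 137:85--112, 1999.

\bibitem{Thomas} L.~E. Thomas. Time dependent approach to scattering from impurities in a crystal. \emph{Comm. Math. Phys.}, 33:335--343, 1973.

\bibitem{TF} M.~Tikhomirov and N.~Filonov. Absolute continuity of the ``even'' periodic Schr\"odinger operator with nonsmooth coefficients. \emph{St. Petersburg Math. J.}, 16:583--589, 2005.

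\bibitem{Watson} G.~N. Watson. \emph{A Treatise on the Theory of Bessel Functions}. Cambridge University Press, second edition, 1944.

\bibitem{Weber} C.~Weber. A local compactness theorem for Maxwell's equations. \emph{Math. Methods Appl. Sci.}, 2:12--25, 1980.

\bibitem{Zworski} M.~Zworski. \emph{Semiclassical Analysis}. American Mathematical Society, Providence, RI, 2012.

\end{thebibliography}
\end{document}
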